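\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hS}{\widehat{\mathcal{S}}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Ent}{\operatorname{\mathsf{Ent}}}
\newcommand{\Ex}{\operatorname{\mathsf{E}}}
\newcommand{\Sh}{\mathsf{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A direct proof of the equivalence of sparse graph convergences]
{A direct proof of the equivalence of\\
metric, quotient, LD, and right convergence\\
for sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

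\begin{document}

\begin{abstract}
Borgs, Chayes, Cohn, and Zhao showed that five notions of convergence of a
sparse graph sequence to an $L^1$ graphon coincide: convergence in metric,
of quotients, of microcanonical ground state energies, of microcanonical
free energies, and in the sense of large deviations. We give a short,
self-contained proof of their theorem in its full generality. It uses no
regularity lemma, upper regularity, compactness theorem for graphons, or
rearrangement inequality. The main step recovers the cut metric from the
ground state energies by a single perturbation of a least squares fit.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Building on work of Bollob\'as and Riordan \cite{BR}, Borgs, Chayes, Cohn,
and Zhao \cite{part1,part2} constructed a limit theory for sparse graphs in
which the limits are unbounded graphons. The main theorem of \cite{part2}
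says that convergence to such a graphon in the normalized cut metric can be
detected in four other ways: by quotients, by ground state energies, by free
energies, and by the large deviation (LD) convergence of \cite{BCG}. It
extends a theorem on dense graphs due to Borgs, Chayes, Lov\'asz, S\'os, and
Vesztergombi \cite{dense2}.

The hardest part of the theorem is the passage from ground state energies
back to the metric. In \cite{part2} this takes three steps. First,
convergence of the energies to those of a graphon is shown to force uniform
upper regularity. Second, the compactness theorem of \cite{part1}, which
rests on a sparse regularity lemma, supplies subsequential limits. Third,
monotone rearrangements are used to show that an $L^1$ graphon is determined
by its energies. The sparse regularity lemma is used again to derive
convergence of quotients and LD convergence from convergence in metric.

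Later treatments of the equivalence that we know of concern dense graphs.
Dole\v{z}al, Greb\'ik, Hladk\'y, Rocha, and Rozho\v{n} \cite{DGHRR} approach
it through weak* limits of bounded graphons, and Zucal \cite{Zucal} carries
the compactness argument of \cite{dense2} and \cite[Chapter~12]{Lovasz} over
to probability graphons. We are not aware of a second proof of the $L^1$
theorem.

In this paper we replace all three steps by one perturbation argument, which
never constructs a limit and needs no uniqueness theorem. The regularity
lemma disappears from the forward implications as well. Beyond basic measure
theory, we use only weak compactness in Hilbert space and elementary
properties of Shannon entropy.

Section~\ref{sec:defs} contains the definitions and the theorem.
Section~\ref{sec:general} disposes of the routine implications, which are
proved much as in \cite{part2}. Section~\ref{sec:forward} derives the
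consequences of convergence in metric, and Section~\ref{sec:converse} proves
the converse. Section~\ref{sec:converse} is the heart of the paper and can be
read directly after the definitions. In Section~\ref{sec:upper} we recover the
statements of \cite{part2} about upper regular graph sequences. References to
numbered results in \cite{part2} follow its arXiv version.

\subsection{Motivation}

Suppose we wish to fit a block model $X$ to the normalized adjacency function
$U$ of a graph. Minimizing $\|U-X\|_2$ is the same as maximizing
\begin{equation}\label{eq:Phi}
\Phi(U,X)=\ip{U}{X}-\tfrac12\|X\|_2^2 .
\end{equation}
This expression makes sense for integrable $U$ and bounded $X$, and it
ignores the term $\|U\|_2^2$, which diverges for sparse graphs. Moreover,
$\ip{U}{X}$ is the negative of an energy, while $\|X\|_2^2$ involves only the
entries of the model and the sizes of its blocks. Block sizes are exactly what
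the microcanonical constraint prescribes. Thus the microcanonical ground state
energies determine how well each block model can be fitted.

Now suppose the energies of a graph sequence converge to those of $W$, and
take a block model that fits $W$ almost optimally. It can be fitted about as
well to the graphs, and no slightly perturbed model can do much better. If the
residual had large cut norm, then adding a small multiple of the offending cut
would do better. So the graphs are close to the model, and hence to $W$.
Lemma~\ref{lem:fit} shows that an almost optimal fit, in the sense needed
here, exists even when $W\notin L^2$.

The ingredients have clear precedents. Improving a fit along a cut is the
energy increment step of Frieze and Kannan \cite{FK}, in the Hilbert space
form of Lov\'asz and Szegedy \cite{LSz}; we perform it only once. For bounded
graphons, the $L^2$ structure already underlies \cite{dense2}, which also has
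quantitative results, and Dole\v{z}al and Hladk\'y \cite{DH} locate cut metric
limits by optimizing a strictly convex functional. Our truncation amounts to
using an energy that is quadratic near zero and linear at infinity, as in
Scott's sparse regularity lemma \cite{Scott}. The idea of testing $W$ against
a bounded increasing function of itself appears in \cite{part2}, with the
function $\arctan$. What we add is the observation that the ground state
energies certify the optimality of the fit directly on the finite graphs, with
no a priori control of their dense spots.

For the forward implications we compare the graphs with $W$ itself, rather
than with regularized graphs. The tools are standard: randomized rounding,
Fano's inequality, and an entropy bound for convex sets that goes back to
Csisz\'ar \cite{Csiszar}. Figure~\ref{fig:plan} shows the plan of the proof.

\begin{figure}[ht]
\centering
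\begin{tikzpicture}[b/.style={draw,align=center,minimum height=2.6em,
  minimum width=6em,font=\small},a/.style={->,thick},
  l/.style={font=\footnotesize}]
\node[b] (M) at (0,0) {metric};
\node[b] (Q) at (4.5,1.3) {quotients};
\node[b] (L) at (2.8,-1.3) {LD};
\node[b] (F) at (6.2,-1.3) {free\\ energies};
\node[b] (E) at (9,0) {ground state\\ energies};
\draw[a] (M)--node[l,above]{\S\ref{sec:forward}}(Q);
\draw[a] (M)--node[l,below left]{\S\ref{sec:forward}}(L);
\draw[a] (Q)--node[l,above]{\S\ref{sec:general}}(E);
\draw[a] (L)--node[l,above]{\S\ref{sec:general}}(F);
\draw[a] (F)--node[l,below right]{\S\ref{sec:general}}(E);
\draw[a] (E)--node[l,above]{\S\ref{sec:converse}}(M);
\end{tikzpicture}
\caption{The six implications we prove. Only the arrow into LD convergence
requires unit node weights.}
\label{fig:plan}
\end{figure}

\section{Definitions and main result}\label{sec:defs}

The notions in this section are those of \cite{part2}, arranged so that a
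graph is treated as a special graphon.

\subsection{Notation}

We write $[q]=\{1,\dots,q\}$, and $\triangle_q$ for the set of probability
vectors in $\R^q$. Lebesgue measure is denoted by $\lambda$. The pairing
$\ip{\cdot}{\cdot}$ is the integral of the product for functions on $[0,1]^2$,
and the sum of entrywise products for matrices. For a matrix $J$, we set
$\|J\|_\infty=\max_{i,j}|J_{ij}|$. We use the conventions
$\sup\emptyset=\log0=-\infty$ and $\min\emptyset=\infty$. If $x_{n,\eps}$ is
monotone in $\eps>0$, then $\lim_{\eps,n}x_{n,\eps}=x$ means that
\[
\lim_{\eps\to0}\liminf_{n\to\infty}x_{n,\eps}
=\lim_{\eps\to0}\limsup_{n\to\infty}x_{n,\eps}=x .
\]

A \emph{graphon} is a symmetric integrable function $W\colon[0,1]^2\to\R$. A
\emph{weighted graph} $G$ has a finite vertex set $V$, node weights
$\alpha_v\ge0$ with sum $\alpha_G>0$, and real edge weights
$\beta_{uv}=\beta_{vu}$. Loops and negative edge weights are allowed. Divide
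$[0,1]$ into intervals $A_v$ of length $\alpha_v/\alpha_G$, the \emph{cells}
of $G$, and let $W^G$ equal $\beta_{uv}$ on $A_u\times A_v$. The
\emph{normalized graphon} of $G$ is $W^G/\|W^G\|_1$, or $0$ if $\|W^G\|_1=0$.

Throughout, $(G_n)$ is a sequence of weighted graphs with vertex sets $V_n$
and normalized graphons $U_n$, and $\eta_n$ is the largest measure of a cell
of $G_n$. The sequence has \emph{no dominant nodes} if $\eta_n\to0$. In that
case $|V_n|\to\infty$.

\subsection{Convergence in metric}

The cut norm and cut distance are
\[
\|W\|_\square=\sup_{S,T\subseteq[0,1]}\Bigl|\int_{S\times T}W\Bigr|
\qquad\text{and}\qquad
\delta_\square(U,W)=\inf_\sigma\|U-W^\sigma\|_\square .
\]
Here $S$ and $T$ are measurable, $W^\sigma(x,y)=W(\sigma(x),\sigma(y))$, and
$\sigma$ ranges over the bijections of $[0,1]$ that preserve measure in both
directions. Note that $\delta_\square$ satisfies the triangle inequality and
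that $\|W\|_\square\le\|W\|_1$. The graphs $G_n$ \emph{converge to $W$ in
metric} if $\delta_\square(U_n,W)\to0$.

\subsection{Quotients}

Let $\FP_q$ be the set of \emph{fractional partitions}, that is, measurable
maps $\rho\colon[0,1]\to\triangle_q$ modulo null sets. The \emph{quotient}
$W/\rho$ is the pair $(\alpha(\rho),\beta(W/\rho))$ given by
\[
\alpha_i(\rho)=\int_0^1\rho_i(x)\,dx,\qquad
\beta_{ij}(W/\rho)=\int_{[0,1]^2}\rho_i(x)\rho_j(y)W(x,y)\,dx\,dy .
\]
It lies in the space $\hS_q=\triangle_q\times\R^{q\times q}$, which we equip
with the $\ell_1$ distance $d_1$. Set $\hS_q(W)=\{W/\rho:\rho\in\FP_q\}$.
Since each $\rho_i$ is an average of indicator functions,
\begin{equation}\label{eq:lip}
d_1(U/\rho,W/\rho)\le q^2\|U-W\|_\square\qquad\text{for all }\rho\in\FP_q .
\end{equation}

We regard a \emph{coloring} $\phi\colon V_n\to[q]$ as the fractional partition
that equals the $\phi(v)$-th unit vector on $A_v$. Then we set
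$G_n/\phi=U_n/\phi$, and we let $\cS_q(G_n)$ be the set of these quotients.
Because $\|U_n\|_1\le1$, they all lie in the compact set
\[
\cS_q=\Bigl\{(\alpha,\beta)\in\hS_q:\sum_{i,j}|\beta_{ij}|\le1\Bigr\}.
\]

\subsection{Ground state energies and free energies}

For a symmetric matrix $J\in\R^{q\times q}$ and $\rho\in\FP_q$, define
\[
J^\rho(x,y)=\sum_{i,j}J_{ij}\rho_i(x)\rho_j(y),
\qquad
\Ent(\rho)=-\sum_i\int_0^1\rho_i(x)\log\rho_i(x)\,dx .
\]
Then $\|J^\rho\|_\infty\le\|J\|_\infty$, $0\le\Ent(\rho)\le\log q$, and
$\ip{W}{J^\rho}=\ip{\beta(W/\rho)}{J}$. For $\ba\in\triangle_q$, the
\emph{microcanonical ground state energy} and \emph{free energy} of $W$ are
\[
\cE_\ba(W,J)=-\sup_{\alpha(\rho)=\ba}\ip{W}{J^\rho},\qquad
\cF_\ba(W,J)=-\sup_{\alpha(\rho)=\ba}\bigl(\ip{W}{J^\rho}+\Ent(\rho)\bigr).
\]
Both are finite, since the constant $\rho=\ba$ is admissible. For graphs, let
$\Omega_{\ba,\eps}(G_n)$ be the set of colorings with
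$\|\alpha(\phi)-\ba\|_\infty\le\eps$, and put
\begin{align*}
E_{\ba,\eps}(G_n,J)&=\min_{\phi\in\Omega_{\ba,\eps}(G_n)}
  \bigl(-\ip{U_n}{J^\phi}\bigr),\\
F_{\ba,\eps}(G_n,J)&=-\frac1{|V_n|}\log\sum_{\phi\in\Omega_{\ba,\eps}(G_n)}
  \exp\bigl(|V_n|\ip{U_n}{J^\phi}\bigr).
\end{align*}

\subsection{Large deviation convergence}

For $z\in\hS_q$, let $N_n(z,\eps)$ be the number of colorings
$\phi\colon V_n\to[q]$ with $d_1(G_n/\phi,z)\le\eps$. The probability of this
event for a uniformly random coloring is $q^{-|V_n|}N_n(z,\eps)$. The sequence
is \emph{LD convergent with rate functions $I_q$} if $|V_n|\to\infty$ and, for
all $q$ and $z$,
\[
\lim_{\eps,n}\frac{\log N_n(z,\eps)}{|V_n|}=\log q-I_q(z).
\]
The rate function associated with a graphon $W$ is\footnote{The rate function
of a graph sequence is necessarily $\infty$ outside $\cS_q$. We compare it
with $I_q(\cdot,W)$ on the whole domain $\hS_q$ of the latter, as is done in
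the proof of \cite[Lemma~6.5]{part2}.}
\[
I_q(z,W)=\log q-s(z),\qquad\text{where}\quad
s(z)=\sup\{\Ent(\rho):W/\rho=z\}.
\]

\subsection{Equivalence of the five notions}

We can now state the result, which is Theorem~2.10 of \cite{part2}.

\begin{theorem}[Borgs, Chayes, Cohn, and Zhao]\label{thm:main}
For a graphon $W$ and a sequence $(G_n)$ of weighted graphs with no dominant
nodes, conditions \textup{(i)--(iii)} below are equivalent. If every node
weight is one, then all five conditions are equivalent.
\begin{enumerate}
\item[(i)] $\delta_\square(U_n,W)\to0$.
\item[(ii)] For every $q$, the Hausdorff distance between $\cS_q(G_n)$ and
  $\hS_q(W)$ with respect to $d_1$ tends to zero.
\item[(iii)] $\lim_{\eps,n}E_{\ba,\eps}(G_n,J)=\cE_\ba(W,J)$ for all $q$,
  $\ba\in\triangle_q$, and symmetric $J$.
\item[(iv)] $(G_n)$ is LD convergent with rate functions $I_q(\cdot,W)$.
\item[(v)] $\lim_{\eps,n}F_{\ba,\eps}(G_n,J)=\cF_\ba(W,J)$ for all $q$,
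  $\ba\in\triangle_q$, and symmetric $J$.
\end{enumerate}
\end{theorem}

We prove (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v)$\Rightarrow$(iii) in
Section~\ref{sec:general}, (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iv) in
Section~\ref{sec:forward}, and (iii)$\Rightarrow$(i) in
Section~\ref{sec:converse}.

\section{Implications that do not involve the cut metric}\label{sec:general}

\subsection{Compactness of fractional partitions}

The following lemma plays the role of \cite[Section~5.3]{part2}. On
$L^2([0,1],\R^q)$, define a norm by
\[
\|f\|_*^2=\sum_{i=1}^q\int_0^1\Bigl(\int_0^tf_i(x)\,dx\Bigr)^2dt .
\]

\begin{lemma}\label{lem:compact}
With respect to $\|\cdot\|_*$, the set $\FP_q$ is compact, the map
$\rho\mapsto W/\rho$ is continuous, and $\Ent$ is upper semicontinuous.
\end{lemma}

\begin{proof}
The set $\FP_q$ is closed, bounded, and convex in $L^2$, so it is weakly
compact. Indefinite integration is a compact injective operator on $L^2$, so
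$\|\cdot\|_*$ induces the weak topology on $\FP_q$. If $W$ is a step function,
then the coordinates of $W/\rho$ are polynomials in finitely many integrals
$\int_B\rho_i$ and are therefore continuous. The general case follows by
uniform approximation, using \eqref{eq:lip} and the density of step functions
in $L^1$. Finally, $\Ent$ is concave and $L^2$-continuous. Its superlevel sets
are thus closed and convex, and hence weakly closed.
\end{proof}

Passing to a convergent subsequence of optimizers as $\eps\to0$, we obtain
\begin{align}
\lim_{\eps\to0}\,\sup\{\ip{W}{J^\rho}:\|\alpha(\rho)-\ba\|_\infty\le\eps\}
  &=-\cE_\ba(W,J),\label{eq:relaxE}\\
\lim_{\eps\to0}\,\sup\{\Ent(\rho):d_1(W/\rho,z)\le\eps\}
  &=s(z).\label{eq:relaxS}
\end{align}
If the set in \eqref{eq:relaxS} is empty for some $\eps$, then both sides are
$-\infty$.

\subsection{Convergence of quotients implies convergence of ground state
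energies}

Assume (ii), and let $h_n\to0$ be the Hausdorff distance appearing there.
Suppose $h_n\le\eps$. Each $W/\rho$ with $\alpha(\rho)=\ba$ is within $h_n$ of
some $G_n/\phi$ with $\phi\in\Omega_{\ba,\eps}(G_n)$. Conversely, each
$G_n/\phi$ with $\phi\in\Omega_{\ba,\eps}(G_n)$ is within $h_n$ of some
$W/\rho$ with $\|\alpha(\rho)-\ba\|_\infty\le2\eps$. Therefore
\[
-\cE_\ba(W,J)-h_n\|J\|_\infty\le-E_{\ba,\eps}(G_n,J)
\le\sup_{\|\alpha(\rho)-\ba\|_\infty\le2\eps}\ip{W}{J^\rho}+h_n\|J\|_\infty,
\]
and (iii) follows from \eqref{eq:relaxE}. \qed

\subsection{LD convergence implies convergence of free energies}

This is the usual argument for Varadhan's lemma. Assume (iv), and set
\[
P=-\cF_\ba(W,J)=\sup_\beta\bigl(\ip{\beta}{J}+s((\ba,\beta))\bigr).
\]
For $z=(\ba,\beta)$, the colorings counted by $N_n(z,\eps)$ belong to
$\Omega_{\ba,\eps}(G_n)$, so
\[
-F_{\ba,\eps}(G_n,J)\ge
\frac{\log N_n(z,\eps)}{|V_n|}+\ip{\beta}{J}-\eps\|J\|_\infty .
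\]
Taking limits and then the supremum over $\beta$ gives
$\lim_{\eps}\liminf_n(-F_{\ba,\eps}(G_n,J))\ge P$.

For the other direction, fix $\delta>0$. By (iv), each
$z=(\ba,\beta)\in\cS_q$ has a radius $r_z\in(0,\delta]$ such that
$N_n(z,r_z)\le\exp(|V_n|(P-\ip{\beta}{J}+\delta))$ for large $n$. The
colorings counted here contribute at most
$\exp(|V_n|(P+\delta+\delta\|J\|_\infty))$ to the sum defining
$F_{\ba,\eps}$. Since $\cS_q$ is compact, finitely many of the open balls with
center $z$ and radius $r_z$ cover its slice $\alpha=\ba$, and the same balls
cover $\{(\alpha,\beta)\in\cS_q:\|\alpha-\ba\|_\infty\le\eps\}$ when $\eps$ is
small. For such $\eps$,
\[
\limsup_{n\to\infty}\bigl(-F_{\ba,\eps}(G_n,J)\bigr)
\le P+\delta+\delta\|J\|_\infty .
\]
Letting $\delta\to0$ proves (v). \qed

\subsection{Convergence of free energies implies convergence of ground state
energies}

There are $q^{|V_n|}$ colorings, and $0\le\Ent\le\log q$. Hence for $t>0$,
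\begin{gather*}
F_{\ba,\eps}(G_n,tJ)\le tE_{\ba,\eps}(G_n,J)\le F_{\ba,\eps}(G_n,tJ)+\log q,\\
\cF_\ba(W,tJ)\le t\,\cE_\ba(W,J)\le\cF_\ba(W,tJ)+\log q .
\end{gather*}
Under (v), both iterated limits of $E_{\ba,\eps}(G_n,J)$ thus lie within
$(\log q)/t$ of $\cE_\ba(W,J)$. Letting $t\to\infty$ proves (iii). \qed

\section{Consequences of convergence in metric}\label{sec:forward}

In this section we assume (i) and $\eta_n\to0$. After applying a
measure-preserving bijection to $U_n$ and to the cells of $G_n$, we may assume
that $\|U_n-W\|_\square\to0$. The cells are now measurable sets rather than
intervals, but their measures are unchanged and we still have
$G_n/\phi=U_n/\phi$.

Fix $q$ and $\eps>0$. By Lemma~\ref{lem:compact} there is an $r>0$ such that
\begin{equation}\label{eq:unif}
d_1(W/\rho,W/\rho')\le\eps\qquad\text{whenever }\|\rho-\rho'\|_*\le r .
\end{equation}
We consider only $n$ so large that $\eta_n<r^2$ and, using \eqref{eq:lip},
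\begin{equation}\label{eq:close}
d_1(U_n/\rho,W/\rho)\le\eps\qquad\text{for all }\rho\in\FP_q .
\end{equation}

\subsection{Convergence in metric implies convergence of quotients}

Given $\rho\in\FP_q$, let $\bar\rho$ be obtained by averaging $\rho$ over each
cell of $G_n$. The \emph{rounding} of $\rho$ is the random coloring $\phi$ in
which the colors are independent and $\phi(v)$ has the distribution
$\bar\rho|_{A_v}$. Vertices of weight zero are colored arbitrarily. Thus
$\Ex\phi=\bar\rho$.

\begin{lemma}\label{lem:round}
The rounding $\phi$ of any $\rho\in\FP_q$ satisfies
$d_1(G_n/\phi,W/\rho)\le4\eps$ with probability at least $1-\eta_n/r^2$.
\end{lemma}

\begin{proof}
By independence,
\[
\Ex\|\phi-\bar\rho\|_*^2
=\int_0^1\sum_v\lambda(A_v\cap[0,t])^2
  \sum_i\operatorname{Var}(\mathbf{1}_{\phi(v)=i})\,dt
\le\sum_v\lambda(A_v)^2\le\eta_n .
\]
By Markov's inequality, $\|\phi-\bar\rho\|_*\le r$ with the stated
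probability. On this event, \eqref{eq:unif} and \eqref{eq:close} give
\[
G_n/\phi=U_n/\phi\approx W/\phi\approx W/\bar\rho\approx U_n/\bar\rho
=U_n/\rho\approx W/\rho,
\]
where each $\approx$ denotes distance at most $\eps$. The second equality
holds because $U_n$ is constant on products of cells.
\end{proof}

By the lemma, every point of $\hS_q(W)$ is within $4\eps$ of $\cS_q(G_n)$. By
\eqref{eq:close}, every $G_n/\phi$ is within $\eps$ of $W/\phi\in\hS_q(W)$.
This proves (ii). \qed

\subsection{Convergence in metric implies LD convergence}

Now suppose that all node weights are one, so each cell has measure $1/|V_n|$.
The Shannon entropy $\Sh$ of any random coloring $\phi$ then satisfies
\begin{equation}\label{eq:subadd}
\Sh(\phi)\le\sum_v\Sh(\phi(v))=|V_n|\Ent(\Ex\phi),
\end{equation}
with equality when the colors are independent. Both bounds on $N_n$ come from
this relation. Fix $z\in\hS_q$.

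For the lower bound, suppose $W/\rho=z$, and let $\phi$ be the rounding of
$\rho$. Concavity gives $\Ent(\rho)\le\Ent(\bar\rho)$. Conditioning on whether
the event in Lemma~\ref{lem:round} occurs, we find that
\[
|V_n|\Ent(\rho)\le\Sh(\phi)
\le\log2+\log N_n(z,4\eps)+\frac{\eta_n}{r^2}\,|V_n|\log q .
\]
Hence $\liminf_n|V_n|^{-1}\log N_n(z,4\eps)\ge s(z)$. This bound is trivial if
no such $\rho$ exists.

For the upper bound, cover $\FP_q$ by $m$ balls of radius $r/2$ in the norm
$\|\cdot\|_*$, where $m$ does not depend on $n$. If $N_n(z,\eps)>0$, then one
ball contains at least $N_n(z,\eps)/m$ of the colorings counted by
$N_n(z,\eps)$. Let $\phi$ be uniformly distributed on these colorings. Balls
are convex, so $\rho=\Ex\phi$ lies in the same ball, and therefore
$W/\rho\approx W/\phi\approx G_n/\phi\approx z$. Now \eqref{eq:subadd} yields
\[
\log\frac{N_n(z,\eps)}{m}\le\Sh(\phi)
\le|V_n|\sup\{\Ent(\rho):d_1(W/\rho,z)\le3\eps\}.
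\]
Divide by $|V_n|$, and let $n\to\infty$ and then $\eps\to0$. By
\eqref{eq:relaxS} this matches the lower bound, which proves (iv). \qed

\section{Inferring convergence in metric}\label{sec:converse}

It remains to prove (iii)$\Rightarrow$(i). This requires no hypothesis on the
node weights. The cells are again intervals, and $\Phi$ is the functional
\eqref{eq:Phi}.

\subsection{Fitting a block model to the graphon}

If $W\notin L^2$, then $\Phi(W,\cdot)$ is unbounded above. However, raising
the permitted height of a model by $\eps$ gains only $\eps$ times the mass in
the tail of $W$, and that is all we need.

\begin{lemma}\label{lem:fit}
For every graphon $W$ and $\eps>0$, there is a graphon $Y$, constant on the
squares of a uniform grid, such that $\|W-Y\|_1\le2\eps$ and
\[
\Phi(W,X)\le\Phi(W,Y)+2\eps^2
\qquad\text{whenever }\|X\|_\infty\le\|Y\|_\infty+\eps .
\]
\end{lemma}

\begin{proof}
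Let $W_M=\max(-M,\min(W,M))$ and $R=W-W_M$, with $M$ so large that
$\|R\|_1\le\eps$. Note that $RW_M=M|R|$. If $\|X\|_\infty\le M+\eps$, then
\begin{align*}
\Phi(W,X)&=\tfrac12\|W_M\|_2^2-\tfrac12\|W_M-X\|_2^2+\ip{R}{X}\\
&\le\tfrac12\|W_M\|_2^2+(M+\eps)\|R\|_1\\
&=\Phi(W,W_M)+\eps\|R\|_1\le\Phi(W,W_M)+\eps^2 .
\end{align*}
The averages of $W_M$ over finer and finer dyadic grids are bounded by $M$ and
converge to $W_M$ almost everywhere. By dominated convergence, one of them,
$Y$, satisfies $\|W_M-Y\|_1\le\eps$ and $\Phi(W,Y)\ge\Phi(W,W_M)-\eps^2$.
\end{proof}

\subsection{Transferring fits between the graphon and the graphs}

The next lemma records the two halves of the limit in (iii).

\begin{lemma}\label{lem:transfer}
Assume \textup{(iii)}, and let $J\in\R^{q\times q}$ be symmetric.
\begin{enumerate}
\item[(a)] For each $\rho\in\FP_q$, there are colorings
$\phi_n\colon V_n\to[q]$ such that $\alpha(\phi_n)\to\alpha(\rho)$ and
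$\liminf_n\ip{U_n}{J^{\phi_n}}\ge\ip{W}{J^\rho}$.
\item[(b)] All sequences of colorings $\psi_n\colon V_n\to[q]$ satisfy
\[
\limsup_{n\to\infty}\Phi(U_n,J^{\psi_n})\le\sup_{\rho\in\FP_q}\Phi(W,J^\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ba=\alpha(\rho)$. Since $E_{\ba,\delta}$ is nonincreasing in
$\delta$, we have
\[
\limsup_{n\to\infty}E_{\ba,\delta}(G_n,J)\le\cE_\ba(W,J)\le-\ip{W}{J^\rho}
\]
for every $\delta>0$. The same bound then holds with $\delta$ replaced by a
sequence $\delta_n$ that tends to zero slowly enough. For large $n$, let
$\phi_n$ attain the minimum in $E_{\ba,\delta_n}(G_n,J)$.

(b) Pass to a subsequence that realizes the limit superior and along which
$\alpha(\psi_n)$ converges, say to $\bb$. For every $\delta>0$ we eventually
have $\psi_n\in\Omega_{\bb,\delta}(G_n)$, so (iii) gives
\[
\limsup_{n\to\infty}\ip{U_n}{J^{\psi_n}}\le-\cE_\bb(W,J)
=\sup_{\alpha(\rho)=\bb}\ip{W}{J^\rho}.
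\]
Moreover, $\|J^{\psi_n}\|_2^2\to\sum_{i,j}b_ib_jJ_{ij}^2$. By Jensen's
inequality, this sum is at least $\|J^\rho\|_2^2$ whenever $\alpha(\rho)=\bb$.
Combining the two bounds proves (b).
\end{proof}

\subsection{Proof of (iii)$\Rightarrow$(i) in Theorem~\ref{thm:main}}

Fix $\eps>0$, and take $Y$ from Lemma~\ref{lem:fit}. Then $Y=J^\pi$, where
$\pi$ is the partition of $[0,1]$ into $q$ equal intervals and $J$ is a
symmetric matrix with $\|J\|_\infty=\|Y\|_\infty$. Apply
Lemma~\ref{lem:transfer}(a) to $\pi$, and set $Y_n=J^{\phi_n}$. Because
$\alpha(\phi_n)\to\alpha(\pi)$, sorting the cells by color turns $Y_n$ into a
step function that converges to $Y$ in $L^2$. Thus
\begin{equation}\label{eq:lower}
\delta_\square(Y_n,Y)\to0
\qquad\text{and}\qquad
\liminf_{n\to\infty}\Phi(U_n,Y_n)\ge\Phi(W,Y).
\end{equation}

We now perturb $Y_n$ along the worst cut. The function $U_n-Y_n$ is constant
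on products of cells, so its integral over $S\times T$ is affine in each of
the numbers $\lambda(S\cap A_u)$ and $\lambda(T\cap A_v)$ separately. Its cut
norm is therefore attained by sets $S_n$ and $T_n$ that are unions of cells.
Put $f_n=\pm\mathbf{1}_{S_n}$ and $g_n=\mathbf{1}_{T_n}$, and let
\[
D_n(x,y)=\tfrac12\bigl(f_n(x)g_n(y)+f_n(y)g_n(x)\bigr),
\]
with the sign chosen so that $\ip{U_n-Y_n}{D_n}=\|U_n-Y_n\|_\square$. Since
$|D_n|\le1$, expanding the square in \eqref{eq:Phi} gives
\begin{equation}\label{eq:increment}
\Phi(U_n,Y_n+\eps D_n)\ge
\Phi(U_n,Y_n)+\eps\|U_n-Y_n\|_\square-\tfrac12\eps^2 .
\end{equation}

The perturbed function is again a block model, and its matrix does not depend
on $n$. Indeed, $Y_n+\eps D_n=K^{\psi_n}$, where $\psi_n=(\phi_n,f_n,g_n)$ is
a coloring of $V_n$ by the $6q$ elements of
$[q]\times\{-1,0,1\}\times\{0,1\}$ and
\[
K_{(i,f,g),(j,f',g')}=J_{ij}+\tfrac12\eps(fg'+f'g).
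\]
As $\|K^\rho\|_\infty\le\|K\|_\infty\le\|Y\|_\infty+\eps$ for every
$\rho\in\FP_{6q}$, Lemmas~\ref{lem:transfer}(b) and~\ref{lem:fit} imply that
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\Phi(U_n,Y_n+\eps D_n)\le\Phi(W,Y)+2\eps^2 .
\end{equation}

Comparing \eqref{eq:lower}, \eqref{eq:increment}, and \eqref{eq:upper}, we get
$\limsup_n\|U_n-Y_n\|_\square\le\frac52\eps$. Consequently
\[
\limsup_{n\to\infty}\delta_\square(U_n,W)
\le\limsup_{n\to\infty}
\bigl(\|U_n-Y_n\|_\square+\delta_\square(Y_n,Y)\bigr)+\|Y-W\|_1
\le\tfrac92\eps .
\]
Since $\eps$ was arbitrary, (i) holds. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Uniformly upper regular sequences}\label{sec:upper}

Theorem~\ref{thm:main} has a variant in which no limit is specified in
advance.

\begin{corollary}\label{cor:free}
Suppose $(G_n)$ has no dominant nodes and some subsequence converges in metric
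to a graphon. Then the following are equivalent: $(U_n)$ is Cauchy in
$\delta_\square$; the sets $\cS_q(G_n)$ converge in Hausdorff distance for all
$q$; the limits $\lim_{\eps,n}E_{\ba,\eps}(G_n,J)$ all exist. For unit node
weights, these conditions are also equivalent to LD convergence, and to the
existence of all the limits $\lim_{\eps,n}F_{\ba,\eps}(G_n,J)$.
\end{corollary}

\begin{proof}
Let $W$ be the limit of the subsequence, and apply Theorem~\ref{thm:main} to
that subsequence. A Cauchy sequence with a convergent subsequence converges,
and any limit that exists along the whole sequence equals its value along the
subsequence. Thus each condition listed is equivalent to the corresponding
condition of Theorem~\ref{thm:main} for $(G_n)$ and $W$.
\end{proof}

We close by relating this to uniform upper regularity, for whose definition we
refer to \cite[Definition~2.12]{part2}. The two facts we quote come from
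\cite{part1} and were not used above; see \cite[Theorems~2.13
and~2.14]{part2}.

First, a uniformly upper regular sequence has no dominant nodes and has a
subsequence that converges in metric to a graphon. So Corollary~\ref{cor:free}
contains \cite[Theorem~2.15]{part2}.

Second, a sequence with no dominant nodes that converges in metric to a
graphon is uniformly upper regular. Sections~\ref{sec:general}
and~\ref{sec:converse} show that each of (ii)--(v) implies (i) for arbitrary
node weights. Hence, in the absence of dominant nodes, each of them implies
uniform upper regularity. This is \cite[Theorem~2.17]{part2}, which is now a
consequence of the main theorem rather than a step in its proof.

\end{document}
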